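\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bl}{\overline{\ell}}
\DeclareMathOperator{\dev}{dev}

\title{Local Law for Coalescence of Finite Geodesics\\ in Exponential Last Passage Percolation}
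\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the geodesics from $(-\ell,\ell)$ and $(\ell,-\ell)$ to $(n,n)$ in last passage percolation on $\Z^2$ with i.i.d.\ exponential weights. Let $r_*=\min\{r,2n+1-r\}$. We show that they coalesce exactly on the line $x+y=r$ with probability of order $\ell r^{-1}r_*^{-2/3}$. This holds for every $r\le 2n$, provided $\ell$ is at most a small multiple of $rr_*^{-1/3}$. It follows that they coalesce on or beyond this line with probability of order $\min\{1,\ell r_*^{1/3}/r\}$, with no restriction on the parameters. This tail estimate was obtained by Zhang \cite{Zha} for $r\le n$.
\end{abstract}

\section{Introduction}

In planar first and last passage percolation, geodesics heading to a common target are expected to merge and form a tree. The study of this tree goes back to Newman \cite{New}. For models in the KPZ universality class, two geodesics started at distance $\ell$ should merge after a distance of order $\ell^{3/2}$, with a heavy tail. Estimates of this precision are available in exactly solvable models, such as directed last passage percolation (DLPP) with exponential weights.

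For semi-infinite geodesics the question was raised by W\"uthrich \cite{Wut}. Pimentel \cite{Pim} proved a lower bound with exponent $2/3$ for the tail, and Basu, Sarkar, and Sly \cite{BSS} proved matching bounds; see also \cite{SS,BBB}. For finite geodesics with a common endpoint, Zhang \cite{Zha} found the same tail on the first half of the way to the endpoint. A similar result in a smaller range is due to Bal\'azs, Busani, and Sepp\"al\"ainen \cite{BBS}.

Less is known about the second half. Take geodesics of length $n$ with starting points of order $n^{2/3}$ apart. The probability that they coalesce in the last fraction $\tau$ of their length was bounded by $C\tau^{2/9}$ in \cite{BBS}. Busani and Ferrari \cite{BF} improved this to $\tau^{1/3}$, up to logarithms, for large $n$. In the scaling limit one can go beyond tails. R.~Zhang \cite{RZ} recently showed that in the directed landscape the coalescence time of two semi-infinite geodesics has a density asymptotic to a multiple of $t^{-5/3}$; see also Gu, Quastel, and Xian \cite{GQX}. Results on the limit do not control individual lattice lines, or starting points at bounded distance.

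In this note we determine, up to universal constants, the probability that two finite geodesics coalesce on any given antidiagonal. The estimate is uniform down to the lattice scale, both in the separation of the starting points and in the distance to the endpoint. Summing it extends the theorem of \cite{Zha} to all values of the parameters. We work in the diagonal direction, and we do not identify asymptotic constants.

\subsection{Notations, main results, and proof ideas}

Let $\xi_z$, $z\in\Z^2$, be independent exponential variables of mean $1$. For $u\le y$ in the coordinatewise order, $T_{u,y}$ is the largest total weight of an up-right path from $u$ to $y$, endpoints included. The almost surely unique maximizer is the \emph{geodesic} $\Gamma_{u,y}$. For $z=(z_1,z_2)$ we call $d(z)=z_1+z_2$ the \emph{level} of $z$, and we write $\psi(z)=z_1-z_2$ and $\LL_r=\{z:d(z)=r\}$. For $u,v\le y$, the \emph{coalescence point} $\fC^{u,v;y}$ is the point of lowest level in $\Gamma_{u,y}\cap\Gamma_{v,y}$.

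For integers $1\le\ell\le n$ and $1\le r\le 2n$, set
\[
\bn=(n,n),\qquad \bl=(\ell,-\ell),\qquad \fC=\fC^{-\bl,\bl;\bn},\qquad r_*=\min\{r,\,2n+1-r\}.
\]

\begin{theorem}\label{thm:main}
There are universal constants $c_0,C_1,C_2>0$ such that, whenever $1\le r\le 2n$ and $1\le \ell\le c_0\,r\,r_*^{-1/3}$,
\[
C_1\,\frac{\ell}{r\,r_*^{2/3}}\le \PP[d(\fC)=r]\le C_2\,\frac{\ell}{r\,r_*^{2/3}}.
\]
\end{theorem}

The condition on $\ell$ is needed, up to the value of $c_0$: without it the lower bounds would sum to more than $1$. For the tail no condition is needed.

\begin{corollary}\label{cor:tail}
There are universal constants $C_1',C_2'>0$ such that for all $1\le\ell\le n$ and $1\le r\le 2n$,
\[
C_1'\min\Big\{1,\frac{\ell\,r_*^{1/3}}{r}\Big\}\le\PP[d(\fC)\ge r]\le C_2'\min\Big\{1,\frac{\ell\,r_*^{1/3}}{r}\Big\}.
\]
\end{corollary}

The case $\ell=\lfloor k^{2/3}\rfloor$, $r=\lfloor Rk\rfloor+1\le n$ is the estimate $R^{-2/3}$ of \cite{Zha}. In that range Theorem \ref{thm:main} refines it to a mass function of order $\ell r^{-5/3}$. At the other extreme, $\PP[\fC=\bn]$ is of order $\ell/n$ for every $\ell\geq 1$. This is a lattice-scale estimate for the position of the competition interface from $\bn$, whose limiting direction was found by Ferrari and Pimentel \cite{FP}.

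One ingredient may be useful elsewhere.

\begin{proposition}\label{prop:disjoint}
There is a universal constant $C$ with the following property. Let $N/2\le M\le 2N$ and $1\le L\le M$ be integers. The probability that there are two disjoint geodesics from $\{1,\dots,L\}\times\{1\}$ to $\{M-L+1,\dots,M\}\times\{N\}$ is at most $CL^{3/2}/N$.
\end{proposition}

The exponent $3/2$ is due to Hammond \cite{Ham}, who proved an upper bound for Brownian last passage percolation with a subpolynomial correction. Dauvergne and Syed \cite{DS} proved the lower bound in the directed landscape. We need an upper bound with no correction and at all scales.

We now describe the proofs. The method of \cite{BSS,Zha} is to magnify a small probability by counting the translates for which the event occurs. We translate in both space and time, as is done for other questions in \cite{BBB}. When $r$ is at distance $h\ll n$ from the endpoint, even the magnified event is rare, with probability of order $h/n$. We bound it using Proposition \ref{prop:disjoint}. As in \cite{Ham}, we relate disjoint geodesics to a near-collision of the top two lines of the RSK correspondence. We then show that the gap between these lines is dominated by the norm of a random walk in $\R^3$.

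The lower bound starts from an exact identity: a geodesic collects the same expected weight in every row. This gives the mean separation of two geodesics at any distance from their common endpoint. A second moment argument then produces a coalescence point that is stable when the endpoints are moved. A translation puts this point on the required level. Finally we steer the two geodesics to $\bn$ through it, by resampling the top RSK line in the manner of Corwin and Hammond \cite{CH}.

\section{Space-time translations and stable coalescence points}

\subsection{Preliminaries}

We write $C,c$ for positive universal constants that may change from line to line, and $f\asymp g$ for $cg\le f\le Cg$. The unit vectors are $e_1,e_2$. A \emph{row} is a horizontal lattice line.

Subpaths of geodesics are geodesics, and two geodesics with the same endpoint agree after they first meet. Write $u\preceq u'$ if $u_1\le u_1'$ and $u_2\ge u_2'$. Uniqueness also gives the usual \emph{ordering} of geodesics: if $u\preceq u'$ and $y\preceq y'$, then on each level that both visit, the point of $\Gamma_{u,y}$ has $\psi$-coordinate at most that of $\Gamma_{u',y'}$.

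We use the following known estimates.

\begin{proposition}\label{prop:known}
Let $H\ge1$ and $t$ be integers.
\begin{enumerate}
\item[(a)] Let $A\subset\LL_t$ and $A'\subset\LL_{t+H}$ be segments of length at most $H^{2/3}$, with $|\psi(y-u)|\le H/2$ for all $u\in A$, $y\in A'$. Then for $x>0$,
\[
\PP\Big[\max_{u\in A,\,y\in A'}\big|T_{u,y}-(\sqrt{y_1-u_1}+\sqrt{y_2-u_2})^2\big|\ge xH^{1/3}\Big]\le Ce^{-cx}.
\]
The centering equals $2H+O(\psi(y-u)^2/H)$.
\item[(b)] For $u,y$ as in (a), the probability that $\Gamma_{u,y}$ deviates by more than $xH^{2/3}$ from the straight segment joining $u$ to $y$ is at most $Ce^{-cx}$.
\item[(c)] For $K\ge1$, consider all geodesics from $\LL_{t-3H}$ to $\LL_{t+3H}$ whose endpoints satisfy $|\psi|\le KH^{2/3}$. Let $\cN_K(t,H)$ be the number of their distinct restrictions to the levels $[t-H,t+H]$. Then $\|\cN_K(t,H)\|_4\le CK^6$.
\end{enumerate}
\end{proposition}

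Parts (a) and (b) rest on the one-point estimates of \cite{Joh,LR}; see \cite{BSidS} and \cite[Appendix C]{BGZ}. In (c), if $K\ge H^{1/3}$ it suffices to count pairs of endpoints. Otherwise, split each set of endpoints into $O(K)$ segments of length $H^{2/3}$. For each pair of segments the number of restrictions is at most $CH^{4/3}$, and it has a stretched exponential tail up to $H^{0.01}$ by \cite[Theorem 3.10]{BHS} (see also \cite[Proposition 1.6]{BBB}). Its fourth moment is therefore bounded.

We also use standard facts about the RSK correspondence; see \cite[Sections 3 and 4]{DW}. Fix a number of rows $N\ge 2$. Let $\lambda_1(y)\ge\dots\ge\lambda_N(y)\ge0$ be the RSK shape of the weights in $[1,y]\times[1,N]$.
\begin{enumerate}
\item[(R1)] We have $\lambda_1(y)=T_{(1,1),(y,N)}$. Also, $\lambda_1(y)+\lambda_2(y)$ is the largest total weight of two disjoint paths, from $(1,1)$ to $(y-1,N)$ and from $(2,1)$ to $(y,N)$.
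\item[(R2)] The process $(\lambda(y))_{y\ge1}$ has the law of the spectra of the matrices $\sum_{i\le y}v_iv_i^*$, where the $v_i$ are independent standard complex Gaussian vectors in $\mathbb C^N$.
\item[(R3)] Given all other entries of the process, $(\lambda_1(y))_{a<y<b}$ is uniformly distributed subject to $\lambda_1(a)\le\lambda_1(a+1)\le\dots\le\lambda_1(b)$ and $\lambda_1(y)\ge\lambda_2(y+1)$.
\item[(R4)] If the weights in row $i$ are given rate $\pi_i$, the law of $T_{(1,1),(y,N)}$ is symmetric in $\pi_1,\dots,\pi_N$.
\end{enumerate}

\begin{lemma}\label{lem:rows}
For $u\le y$, the expected weight that $\Gamma_{u,y}$ collects in each row it visits is $\E T_{u,y}/(y_2-u_2+1)$.
\end{lemma}
\begin{proof}
Multiply the weights in one of these rows by $1+\varepsilon$. By (R4), the expected passage time does not depend on which row is chosen. By dominated convergence, its derivative at $\varepsilon=0$ is the expected weight of $\Gamma_{u,y}$ in that row.
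\end{proof}

\begin{lemma}\label{lem:resample}
Fix $y$ and a row $q\le y_2-2$. For $p\le y$ in this row, put $g(p)=T_{p+e_2,y}$. Let $J$ be a segment of $2k+1\ge 3$ such points, with left end $p_-$, midpoint $p_0$ and right end $p_+$. Condition on the values of $g$ outside $J^\circ=J\setminus\{p_-,p_+\}$. Then $g(p_0)$ stochastically dominates the median of $2k-1$ independent uniform variables on $[g(p_+),g(p_-)]$.
\end{lemma}
\begin{proof}
After a rotation by $\pi$, the function $g$ is the top line $\lambda_1$. Condition on the lower lines as well. By (R3), the values of $g$ on $J^\circ$ are the order statistics of independent uniform variables, conditioned on an increasing event. Order statistics are increasing functions of the sample, so Harris's inequality applies.
\end{proof}

\subsection{Proof of the main results: translation and resampling}

We state two propositions and deduce the main results from them.

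Call $(h,q,I)$ \emph{admissible} if $h\ge10^6$ and $q\ge5h$ are integers, and $I$ is a closed subinterval of $[-2qh^{-1/3},2qh^{-1/3}]$ of length $|I|\ge h^{2/3}$. For such a triple put $N=2q$, $L=h^{2/3}$, and
\begin{gather*}
S_h(I)=\{z:|d(z)|\le h,\ \psi(z)\in I\},\qquad W=\{z:|d(z)-N|\le h,\ |\psi(z)|\le L\},\\
Z=\{z:\max\{z_1,z_2\}>q-10h\}.
\end{gather*}
The set $Z$ contains all levels above $N-20h$. We consider the geodesics $\Gamma_{u,y}$ with $u\in S_h(I)$ and $y\in W$, and define:
\begin{itemize}
\item $\cD$, the event that $\Gamma_{u,y}\cap Z\ne\Gamma_{v,y}\cap Z$ for some $u,v\in S_h(I)$ and $y\in W$;
\item $\Xi$, the least integer $K\ge1$ such that $|\psi|\le KL$ at all points of these geodesics in $Z$.
\end{itemize}
The first proposition bounds the probability of $\cD$. It also shows that the geodesics and the weights in $Z$ behave typically on $\cD$, however rare this event is.

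\begin{proposition}\label{prop:rare}
Let $(h,q,I)$ be admissible, let $p\ge0$, and let $Y\ge0$ be a function of the weights in $Z$. Then
\[
\E[Y\,\Xi^p;\cD]\le C_p\|Y\|_2\,\frac{|I|h^{1/3}}{N}.
\]
If $|I|\le2L$, then also $\E\,\Xi^p\le C_p$. Here $C_p$ depends only on $p$.
\end{proposition}

We record a consequence. Let $Y_1,Y_2,\ldots\ge0$ be functions of the weights in $Z$ with $\|Y_K\|_2\le BK^{12}$. Summing over the values of $\Xi$ gives
\begin{equation}\label{eq:sumK}
\E[Y_\Xi;\cD]\le CB\,\frac{|I|h^{1/3}}{N},\qquad\text{and}\qquad \E\, Y_\Xi\le CB\quad\text{if }|I|\le 2L.
\end{equation}
The first bound uses $p=14$. The second uses the Cauchy--Schwarz inequality and $p=28$.

The second proposition gives a matching lower bound, for a coalescence point shared by many pairs of geodesics.

\begin{proposition}\label{prop:stable}
There are universal constants $K_0\ge10$, $h_1\ge 10^6$ and $c,\delta>0$ with the following property. Let $h\ge h_1$, $L=h^{2/3}$, $N=2q$, and let $w$ be an even integer with $K_0L\le w\le Nh^{-1/3}$. Put
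\[
U=S_h([-w,-w+2L]),\quad V=S_h([w-2L,w]),\quad k=\lfloor\delta L\rfloor,\quad \rho=wh^{1/3}/N .
\]
Then there is a deterministic segment $J$ of $2k+1$ points in $J_0=\{(x,q):q-L\le x\le q\}$ such that the event
\[
\cG=\big\{\exists z:\ N-h\le d(z)\le N,\ \ \fC^{u,v;y}=z\text{ for all }u\in U,\ v\in V,\ y\in J\big\}
\]
has probability at least $c\rho$.
\end{proposition}

Proposition \ref{prop:stable} is proved in the next subsection, and Proposition \ref{prop:rare} in the appendix.

In the next two proofs we write $m=2n-r$. Since $1\le\ell\le c_0r$, taking $c_0$ small makes $r$ as large as we wish. For $\sigma\in\Z^2$ put $\fC_\sigma=\fC^{\sigma-\bl,\sigma+\bl;\sigma+\bn}$. By translation invariance,
\begin{equation}\label{eq:translate}
\PP[d(\fC_\sigma)=r+d(\sigma)]=\PP[d(\fC)=r].
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
If $m<10^7$, apply Proposition \ref{prop:rare} with $h=10^6$, $q=n$ and $I=[-2\ell-L,2\ell+L]$. On $\{d(\fC)=r\}$ the two geodesics differ on $\LL_{r-1}\subset Z$. Hence $\PP[d(\fC)=r]\le\PP[\cD]\le C\ell/n$.

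Otherwise let $h=\lfloor\min\{r,m\}/10\rfloor\asymp r_*$, $L=h^{2/3}$ and $\Sigma=S_h([-L/2,L/2])$. Let $\cM$ be the number of distinct points $z$ with $|d(z)-r|\le h$ that equal $\fC_\sigma$ for some $\sigma\in\Sigma$.

If $\fC_\sigma=z$, then $\Gamma_{\sigma-\bl,z}$ passes through $z-e_1$ and $\Gamma_{\sigma+\bl,z}$ passes through $z-e_2$. By ordering, this happens for at most $2\ell$ points $\sigma$ on each level. Also, each level has at most $L$ points of $\Sigma$. Summing \eqref{eq:translate} over $\Sigma$ therefore gives
\[
c\,hL\,\PP[d(\fC)=r]\le\min\{2\ell,L\}\,\E\cM .
\]
It remains to show that $\E\cM\le C\max\{\ell,L\}h^{1/3}/r$.

Each point counted by $\cM$ is determined by the restrictions of two geodesics to the levels $[r-2h,r+2h]$. So $\cM\le\cN_K(r,2h)^2$ whenever all the geodesics involved meet $\LL_{r\pm6h}$ at points with $|\psi|\le KL$.

If $m\le r$, use the admissible triple $(h,n,[-2\ell-L,2\ell+L])$. The levels $[r-6h,r+6h]$ lie in $Z$, so $\cM\le\cN_\Xi(r,2h)^2\mathbf 1_{\cD}$. The claim follows from Proposition \ref{prop:known}(c) and the first bound in \eqref{eq:sumK}.

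If $m>r$, then $2\ell\le L/2$ for small $c_0$. Use the triple $(h,n,[-L,L])$ after rotating the plane by $\pi$ about $\bn/2$. The rotated set $Z$ contains all levels below $20h$. The second bound in \eqref{eq:sumK} gives $\E\cM\le C$. This suffices because $Lh^{1/3}\asymp r$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
We will choose constants $\varepsilon,K,B,h_2$ in this order, and then take $c_0$ small. Put
\[
h=\lfloor\min\{m,\varepsilon r\}/10\rfloor,\qquad L=h^{2/3}.
\]
In Steps 1--3 we assume $h\ge h_2$. Then $h\asymp r_*$ and $h\le r_*$.

Let $q=\lceil r/2\rceil$, $N=2q$, $w_0=2\lceil K_0L/2\rceil$ and $w=w_0+2\ell$. For small $\varepsilon$ and $c_0$ we have $w\le Nh^{-1/3}$. Proposition \ref{prop:stable} then provides $J$ and $\cG$, with $\PP[\cG]\ge c\rho$. Let $p_-,p_0,p_+$ be the left end, midpoint and right end of $J$. Put $S=S_h([-w,w])$ and $\Sigma=S_h([-w_0,w_0])$.

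\medskip\noindent\emph{Step 1: placing the coalescence point on the required level.}
For $\sigma\in\Sigma$, let $\cF_\sigma$ be the event that $\fC^{\sigma-\bl,\sigma+\bl;y}$ is the same point for all $y\in J$, and has level $r+d(\sigma)$. This event depends only on the rows up to $q$. We claim that
\begin{equation}\label{eq:many}
\sum_{\sigma\in\Sigma}\mathbf 1_{\cF_\sigma}\ge\tfrac12\min\{\ell,L\}\quad\text{on }\cG.
\end{equation}
Let $z$ be the point given by $\cG$, and let $t=d(z)-r\in[-h,1]$. By ordering, all geodesics from $S\cap\LL_t$ to $J$ pass through $z$. Let $\psi_0$ be the largest $\psi$-coordinate of a point of $S\cap\LL_t$ whose geodesic enters $z$ from $z-e_1$. Then exactly the points with $\psi\le\psi_0$ enter from there. Points of $U$ enter from $z-e_1$ and points of $V$ from $z-e_2$, so $|\psi_0+1|\le w-2L+1$.

The event $\cF_\sigma$ holds for every $\sigma\in\LL_t$ with
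\[
\psi(\sigma)\in[\psi_0+2-2\ell,\ \psi_0+2\ell]\cap[-w_0,w_0].
\]
This interval has length at least $\min\{4\ell-2,2L-2\}$, which proves \eqref{eq:many}.

\medskip\noindent\emph{Step 2: paths through $J$ are nearly optimal.}
Let $\cT$ be the event that the following three conditions hold.
\begin{enumerate}
\item[(i)] Every geodesic from $S$ to $\bn+\Sigma$ meets $\LL_{N-h}$ and $\LL_{N+h}$ at points with $|\psi|\le KL$.
\item[(ii)] For all $z_\pm\in\LL_{N\pm h}$ with $|\psi(z_\pm)|\le KL$,
\[
T_{z_-,z_+}\le T_{z_-,p_0}+\tfrac12\big(T_{p_-+e_2,z_+}+T_{p_++e_2,z_+}\big)+Bh^{1/3}.
\]
\item[(iii)] The $2k$ weights $\xi_{p+e_2}$, $p\in J\setminus\{p_+\}$, have sum at least $k$.
\end{enumerate}
In (ii), the centerings of the passage times cancel up to $O(K^2h^{1/3})$. By Proposition \ref{prop:known}(a) and the law of large numbers, for each $K$ we can choose $B$ and $h_2$ so that (ii) or (iii) fails with probability at most $K^{-2}$. We claim that then $\PP[\cG\setminus\cT]\le C\rho/K$.

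If $m\le\varepsilon r$, take $h'=\Lambda h$, where $\Lambda\ge20$ is a fixed integer with $\Lambda^{2/3}\ge K_0+2$. The triple $(h',n,[-w-h'^{2/3},w+h'^{2/3}])$ is admissible for small $\varepsilon$ and $c_0$. Its set $W$ contains $J$ and $\bn+\Sigma$, and its set $Z$ contains all levels from $N-h-1$ on. Thus $\cG\subset\cD$, conditions (ii) and (iii) depend only on the weights in $Z$, and the failure of (i) forces $\Xi\ge K\Lambda^{-2/3}$. Proposition \ref{prop:rare} gives the claim.

If $m>\varepsilon r$, then $\rho\ge c$. Take $h'=\lfloor r/10\rfloor$. For small $\varepsilon$ and $c_0$ we have $w\le h'^{2/3}$ and $N+h<20h'$. Apply the bound $\E\,\Xi\le C$ to the triple $(h',n,[-h'^{2/3},h'^{2/3}])$, rotated by $\pi$ about $\bn/2$. It shows that (i) fails with probability at most $C/K$, and the claim follows again.

We now fix $K$ so large that
\begin{equation}\label{eq:GT}
\PP[\cG\cap\cT]\ge c\rho .
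\end{equation}

\medskip\noindent\emph{Step 3: resampling.}
Fix $\sigma\in\Sigma$, and put $y=\bn+\sigma$ and $g(p)=T_{p+e_2,y}$ for $p$ in row $q$. The geodesic $\Gamma_{a,y}$ leaves row $q$ at the point maximizing $T_{a,p}+g(p)$. Let $\cT_\sigma$ be the event that $g(p_-)-g(p_+)\ge k$ and that, for both $a=\sigma\pm\bl$,
\[
\max_{p\notin J^\circ}\big(T_{a,p}+g(p)\big)\le T_{a,p_0}+\tfrac12\big(g(p_-)+g(p_+)\big)+Bh^{1/3}.
\]
We have $\cT\subset\cT_\sigma$. The first requirement follows from (iii). For the second, the left side is at most $T_{a,y}$. Split $\Gamma_{a,y}$ at its points $z_\pm\in\LL_{N\pm h}$, and apply (i), (ii) and concatenation of paths.

The event $\cF_\sigma\cap\cT_\sigma$ is determined by the rows up to $q$, which are independent of $g$, together with the values of $g$ outside $J^\circ$. Condition on this information, and suppose that $\cF_\sigma\cap\cT_\sigma$ holds. Note that $Bh^{1/3}/k\le Ck^{-1/2}$. By Lemma \ref{lem:resample} and the central limit theorem for the median, if $h_2$ is large then
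\[
g(p_0)>\tfrac12\big(g(p_-)+g(p_+)\big)+Bh^{1/3}
\]
with conditional probability at least $c$. When this happens, both geodesics $\Gamma_{\sigma\pm\bl,y}$ leave row $q$ inside $J$. So they coalesce at the point given by $\cF_\sigma$. By \eqref{eq:translate},
\[
\PP[d(\fC)=r]\ge c\,\PP[\cF_\sigma\cap\cT_\sigma]\ge c\,\PP[\cF_\sigma\cap\cT].
\]
Average over $\sigma\in\Sigma$, and use \eqref{eq:many}, \eqref{eq:GT} and $|\Sigma|\le ChL$. Since $w\ge\max\{\ell,L\}$,
\[
\PP[d(\fC)=r]\ge c\,\frac{\min\{\ell,L\}}{hL}\cdot\frac{wh^{1/3}}{N}\ge\frac{c\,\ell}{rh^{2/3}} .
\]

\medskip\noindent\emph{Step 4: the last few levels.}
Since $r$ is large, only the case $m<m_1:=10h_2$ remains. Let $r_1=2n-m_1$. After decreasing $c_0$, Steps 1--3 give $\PP[d(\fC)=r_1]\ge c\ell/n$.

Let $R$ be the sum of the weights in the triangle $\{p\le\bn:d(p)\ge r_1\}$. Proposition \ref{prop:rare} with $h=m_1$ gives $\PP[d(\fC)=r_1,\,R>B_1]\le C\,\PP[R>B_1]^{1/2}\ell/n$. Hence, for a large constant $B_1$, there is a point $z\in\LL_{r_1}$ with $\PP[\fC=z,\,R\le B_1]\ge c\ell/n$.

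Write $p_a=z-e_1$ for $a=-\bl$, and $p_a=z-e_2$ for $a=\bl$. The event $\{\fC=z,\,R\le B_1\}$ implies the event $\cA$ that, for both $a$,
\[
T_{a,p_a}>T_{a,p_{-a}},\qquad T_{a,p}\le T_{a,p_a}+B_1\quad\text{for all }p\in\LL_{r_1-1},\ p\le\bn .
\]
The event $\cA$ depends only on the levels below $r_1$.

Choose $z'\in\LL_r$ with $z\le z'\le\bn$. Let $\cA'$ be the event that $\fC^{z-e_1,z-e_2;\bn}=z'$ and $R\le B_2$. It depends only on the triangle. For large $B_2$ it has positive probability: make the corners $(z_1-1,z_2')$ and $(z_1',z_2-1)$ heavy when they lie in the triangle, make $z'$ much heavier, and keep all other weights small. There are boundedly many positions of $z,z'$ relative to $\bn$, so $\PP[\cA\cap\cA']\ge c\ell/n$.

On $\cA\cap\cA'$, increase $\xi_p$ by $B_1+2B_2-(T_{p,\bn}-\xi_p)$ for $p=z-e_1$ and for $p=z-e_2$. These amounts lie in $[0,B_1+2B_2]$ and depend only on the triangle. The map is therefore injective, preserves Lebesgue measure, and lowers the density by at most a constant factor.

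After the change, the best path from $a$ to $\bn$ through one of these two points $p$ has weight $T_{a,p}+B_1+2B_2$, where $T_{a,p}$ is the old value. Every other path has weight at most $T_{a,p_a}+B_1+B_2$. So the new geodesic from $a$ passes through $p_a$, and $\fC=z'$. Thus $\PP[d(\fC)=r]\ge c\ell/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $\beta(r)=r_*^{1/3}/r$. This function is decreasing, and it satisfies $\beta(r+1)\ge\beta(r)/4$ and
\[
\sum_{s=r}^{2n}s^{-1}s_*^{-2/3}\asymp\beta(r).
\]
If $\ell\beta(r)\le c_0$, the result follows by summing Theorem \ref{thm:main}.

If $\ell\beta(r)>c_0$, we need only show that $\PP[d(\fC)\ge r]\ge c$. Since $\PP[\fC=\bn]$ is always positive, we may assume $2c_0n\ge1$. Put $\ell'=\min\{\ell,\lfloor2c_0n\rfloor\}$, and let $r'\in[r,2n]$ be minimal with $\ell'\beta(r')\le c_0$. Then $\ell'\beta(r')\ge c_0/4$. By ordering, replacing $(\ell,r)$ by $(\ell',r')$ can only lower the probability, and the first case applies to $(\ell',r')$.
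\end{proof}

\subsection{Construction of a stable coalescence point}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $Z,\cD,\Xi$ refer to the admissible triple $(h,q,[-w,w])$. Put $u_0=(-w/2,w/2)\in U$ and $v_0=-u_0\in V$. We take $h_1$ large throughout. The constants in Steps 1 and 2 do not depend on $K_0$.

\medskip\noindent\emph{Step 1: one pair of geodesics.}
Fix $y\in J_0$ and let $j=\lfloor h/4\rfloor$. For $p$ in row $q-j+1$ put $f(p)=T_{p,y}$. This decreases as $p$ moves to the right. Let $p(a)$ be the first point of $\Gamma_{a,y}$ in this row, so that $f(p(a))$ is the weight of $\Gamma_{a,y}$ in its top $j$ rows. Define
\[
\Delta=f(p(u_0))-f(p(v_0)).
\]
Let $a=(0,0)$ and $a'=(w/2,0)$. Since $u_0\preceq a\preceq a'\preceq v_0$, ordering gives $\Delta\ge f(p(a))-f(p(a'))\ge0$. A path from $a$ can begin by going straight to $a'$, so $\E T_{a,y}-\E T_{a',y}\ge w/2$. By Lemma \ref{lem:rows},
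\[
\E\Delta\ge\frac{j}{q+1}\cdot\frac w2\ge cL\rho .
\]

For the second moment, let $p_K^\pm$ be the points of row $q-j+1$ with $\psi=\pm\lfloor KL\rfloor$. Put $Y_K=f(p_K^-)-f(p_K^+)$ if $KL\le h/10$, and $Y_K=f(p_K^-)$ otherwise. Proposition \ref{prop:known}(a) gives $\|Y_K\|_4\le CKL$; in the second case we compare with a square of side $CKL$. We have $\Delta\le Y_\Xi\mathbf 1_{\cD}$, so \eqref{eq:sumK} gives $\E\Delta^2\le CL^2\rho$. Therefore
\[
\PP[\Delta>0]\ge(\E\Delta)^2/\E\Delta^2\ge c\rho .
\]

Since $\PP[\cD,\,\Xi>K]\le C\rho/K$, there is a constant $K$ with $\PP[\Delta>0,\,\Xi\le K]\ge c\rho$. On this event $\fC^{u_0,v_0;y}$ lies in the top $j$ rows. Its level is then at least $N-2j-KL\ge N-h$.

Now let $H=\lfloor\eta h\rfloor$ with $\eta\le1/8$. Translate along $\LL_0$ so that $|\psi(y)|\le1$, and apply Proposition \ref{prop:rare} to $(H,q,[-2w,2w])$. This gives $\PP[d(\fC^{u_0,v_0;y})>N-6H]\le C\eta^{1/3}\rho$. Fixing $\eta$ small, we obtain a constant $c_1>0$ such that for every $y\in J_0$,
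\begin{equation}\label{eq:window}
\PP\big[N-h\le d(\fC^{u_0,v_0;y})\le N-6H\big]\ge c_1\rho .
\end{equation}

\medskip\noindent\emph{Step 2: moving the endpoint.}
Choose at least $1/(4\delta)$ disjoint segments of $2k+1$ points in $J_0$. Call such a segment \emph{stable} if the points where $\Gamma_{u_0,y}$ and $\Gamma_{v_0,y}$ meet $\LL_{N-6H}$ do not change as $y$ runs through it. These two points are monotone in $y$. So at most $2\cN_{C\Xi}(N-6H,H)$ segments are unstable.

By \eqref{eq:sumK} and Proposition \ref{prop:known}(c), the sum of $\PP[\cD,\ J\text{ unstable}]$ over the chosen segments $J$ is at most $C\rho$. For small $\delta$, one of them therefore has $\PP[\cD,\ J\text{ unstable}]\le c_1\rho/2$. Apply \eqref{eq:window} to a point of this segment, noting that the event there implies $\cD$. With probability at least $c_1\rho/2$, the point $\fC^{u_0,v_0;y}$ is then the same for all $y\in J$ and has level in $[N-h,N]$.

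\medskip\noindent\emph{Step 3: moving the starting points.}
Apply Proposition \ref{prop:rare} with $I=[-w,-w+2L]$ and with $I=[w-2L,w]$. Outside an event of probability $Ch/N\le C\rho/K_0$, we have
\[
\Gamma_{u,y}\cap Z=\Gamma_{u_0,y}\cap Z,\qquad\Gamma_{v,y}\cap Z=\Gamma_{v_0,y}\cap Z
\]
for all $u\in U$, $v\in V$ and $y\in J$. The set $Z$ contains all levels from $N-h-1$ on. Hence $\PP[\cG]\ge c_1\rho/4$ for large $K_0$.
\end{proof}

\appendix

\section{Rare events and disjoint geodesics}

We first deduce Proposition \ref{prop:rare} from Proposition \ref{prop:disjoint}, and then prove the latter.

\subsection{Transversal fluctuation on a rare event}

We use a multi-scale argument of the kind found in \cite{New,BSS}. A large transversal fluctuation is traced to an unlikely event near one end of the geodesics. That event is independent of the middle region, where $\cD$ forces two disjoint geodesics.

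\begin{proof}[Proof of Proposition \ref{prop:rare}]
We first reduce to short intervals. Cover $I$ by at most $C|I|/L$ subintervals $I_j$ of length $L$, with consecutive ones overlapping in length at least $L/2$. Let $\cD_j$ and $\Xi_j$ refer to $(h,q,I_j)$. Consecutive sets $S_h(I_j)$ share points, so $\cD$ implies some $\cD_j$. In that case, moving from $u$ to the nearest such $j$ shows that each $\Gamma_{u,y}$ agrees on $Z$ with a geodesic starting in $S_h(I_j)$. Hence $\Xi^p\mathbf 1_{\cD}\le\sum_j\Xi_j^p\mathbf 1_{\cD_j}$, and we may assume $|I|\le2L$.

Let $a$ be the midpoint of $I$, and put $\dev(z)=\psi(z)-a(1-d(z)/N)$. We have $|a|/N\le h^{-1/3}\le1/100$, and $|\dev|\le2L$ on $S_h(I)\cup W$. For $i\ge0$ let $H_i=100\cdot4^ih$. Let $X_i$ be the maximum of $|\dev(z)|$ over the points $z$ of our geodesics with $\min\{d(z),N-d(z)\}\le H_i$. Define
\[
\widetilde X_i=\min\{X_i,H_i/100\},\qquad\Theta=\max_{i\ge0}\frac{\widetilde X_i}{3^iL}.
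\]

\medskip\noindent\emph{Step 1: $\Xi\le C(1+\Theta)^5$.}
Let $i_0\ge0$ be minimal with $(4/3)^{i_0}>\Theta$. Then $4^{i_0}\le4(1+\Theta)^5$. For $i\ge i_0$ we have $\widetilde X_i<4^iL\le H_i/100$, and so $X_i<4^iL$.

Let $z\in Z$ lie on one of the geodesics, and put $D=N-d(z)$. The definition of $Z$ gives $|\psi(z)|>D-20h$. If $H_{i-1}<D\le H_i$ for some $i>i_0$, then $|\dev(z)|\ge0.79D>H_i/100$, a contradiction. So $D\le H_{i_0}$, and $|\psi(z)|\le X_{i_0}+H_{i_0}h^{-1/3}\le101\cdot4^{i_0}L$.

\medskip\noindent\emph{Step 2: an unlikely event near the ends.}
For integers $i\ge0$ and $K\ge100$, let $\cE_{i,K}$ be the event that $K\le\Theta<K+1$ and the maximum defining $\Theta$ is attained at $i$. Put $x=K3^iL$. We may assume $x\le H_i/100$, since otherwise the event is empty. On $\cE_{i,K}$ we have $\widetilde X_{i+j}\le3^j\widetilde X_i<H_{i+j}/100$ for $j\ge1$. Therefore
\begin{equation}\label{eq:scales}
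X_i\ge x,\qquad X_{i+1}\le3.03x,\qquad X_{i+2}\le10x .
\end{equation}

Suppose first that $H_i\le N/200$. Consider the auxiliary geodesic from the point of $\LL_{-h}$ with $\dev$ closest to $x/10$ to the point of $\LL_{4H_i}$ with $\dev$ closest to $3.1x$. The straight segment between these points has $\dev\le0.86x$ up to level $H_i$.

Assume that on each level this geodesic is within $x/20$ of the segment in the coordinate $\psi$. Then it passes to the right of $S_h(I)$, and by \eqref{eq:scales} it ends to the right of all our geodesics. By ordering, they all have $\dev<x$ up to level $H_i$. Three similar auxiliary geodesics handle the other sign and the other end. Since $X_i\ge x$, the event $\cE_{i,K}$ implies the event $\cB_{i,K}$ that one of these four deviates from its segment by more than $x/20$. The event $\cB_{i,K}$ depends only on the levels outside $(4H_i,N-4H_i)$.

If $H_i>N/200$, use instead two auxiliary geodesics from $\LL_{-h}$ to $\LL_{N+h}$, one with endpoints at $\dev$ closest to $x/2$ and one with endpoints at $\dev$ closest to $-x/2$. Let $\cB_{i,K}$ be the event that one of them deviates by more than $x/4$. Again $\cE_{i,K}\subset\cB_{i,K}$.

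In both cases, Proposition \ref{prop:known}(b) and the inequality $3\cdot4^{-2/3}>1.1$ give
\begin{equation}\label{eq:guard}
\PP[\cB_{i,K}]\le Ce^{-cx/H_i^{2/3}}\le Ce^{-cK(1.1)^i}.
\end{equation}
With Step 1, this proves $\E\,\Xi^p\le C_p$.

We treat the remaining event $\{\Theta<100\}$ as one more term, with $i=0$, $K=100$, $x=100L$, and with the whole space in place of $\cB_{i,K}$. The bounds $x\le H_i/100$, $X_{i+2}\le10x$ and \eqref{eq:guard} hold for this term too.

\medskip\noindent\emph{Step 3: disjoint geodesics in the middle.}
We claim that
\begin{equation}\label{eq:term}
\E[Y;\cD\cap\cE_{i,K}]\le C\|Y\|_2\,\PP[\cB_{i,K}]^{1/2}\,\frac{x^{3/2}}N .
\end{equation}
If $H_i>N/200$, then $x^{3/2}\ge4^ih\ge cN$, and the claim is the Cauchy--Schwarz inequality.

Otherwise, let $A$ and $A'$ be the sets of points with $|\dev|\le10x$ in the rows $\lfloor-a/2\rfloor+4H_i$ and $q-4H_i$, respectively. Each is a segment of at most $21x$ points. Since $10x\le H_i/10$, the levels of $A$ lie in $[7H_i,9H_i]$, and those of $A'$ lie in $[N-9H_i,N-7H_i]$. The rectangle spanned by $A$ and $A'$ has aspect ratio in $[1/2,2]$. It lies within the levels $[7H_i,N-7H_i]$ and is disjoint from $Z$.

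If $X_{i+2}\le10x$, each of our geodesics is above the row of $A$ at level $16H_i$, and below the row of $A'$ at level $N-16H_i$. It therefore meets these rows only inside $A$ and $A'$. On $\cD$, two of the geodesics have no common point outside $Z$. So $\cD\cap\cE_{i,K}$ implies that there are two disjoint geodesics from $A$ to $A'$. This event is independent of $Y\mathbf 1_{\cB_{i,K}}$. By Proposition \ref{prop:disjoint} it has probability at most $Cx^{3/2}/N$, and \eqref{eq:term} follows.

Finally, $x^{3/2}=(K3^i)^{3/2}h$, and $\Xi\le CK^5$ on $\cE_{i,K}$. Summing \eqref{eq:term} with the help of \eqref{eq:guard} gives $\E[Y\Xi^p;\cD]\le C_p\|Y\|_2\,h/N$, as required.
\end{proof}

\subsection{Disjoint geodesics}

In this subsection $M,N,L$ are as in Proposition \ref{prop:disjoint}. We may assume that $N$ is large and $2\le L\le N^{2/3}$. Let $\lambda(y)$ be the RSK shape of $[1,y]\times[1,N]$, and let $s_y=\lambda_1(y)-\lambda_2(y)$ be its top gap. Define
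\[
\cE=\big\{\lambda_1(y-1)-\lambda_2(y)\le s_M/2\ \text{ for some }y\in(M-L,M]\big\}.
\]

\begin{lemma}\label{lem:gap}
The probability in Proposition \ref{prop:disjoint} is at most $2\PP[\cE]$.
\end{lemma}
\begin{proof}
Let $\lambda_i(x,y)$ denote the shape of $[x,y]\times[1,N]$. Put $T(x,y)=\lambda_1(x,y)$ and $T_2(x,y)=\lambda_1(x,y)+\lambda_2(x,y)$. For $x\le x'\le y\le y'$ define
\[
Q(x,x';y,y')=T(x,y)+T(x',y')-T(x,y')-T(x',y).
\]
Exchanging two paths at a common point shows that $Q\ge0$. With uniqueness of geodesics, it also shows that $Q>0$ exactly when the geodesics for $T(x,y)$ and $T(x',y')$ are disjoint. Moreover, $Q$ is additive in each of the intervals $[x,x']$ and $[y,y']$.

So on the event in question there are $x\in[2,L]$ and $y\in(M-L,M)$ with $Q(x-1,x;y,y+1)>0$. Choose them with $y-x$ maximal. Then $Q(1,x-1;y,M)=Q(1,x;y+1,M)=0$. Using (R1) and then these two equalities,
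\begin{align*}
T_2(x-1,y+1)&\ge T(x-1,y)+T(x,y+1)\\
&=T(1,y)+T(1,y+1)+T(x-1,M)+T(x,M)-2T(1,M).
\end{align*}

We also have the quadrangle inequality
\[
T_2(1,y+1)+T_2(x-1,M)\ge T_2(1,M)+T_2(x-1,y+1).
\]
To see it, encode a path by the columns in which it starts, changes row, and ends. The weight of a path is a sum of functions of the individual entries of this sequence. Ordered pairs of disjoint paths are preserved by entrywise minimum and maximum. Apply these two operations to the optimal pairs for the right side.

Combining the two displays gives
\[
\big[\lambda_1(1,y)-\lambda_2(1,y+1)\big]+\big[\lambda_1(x,M)-\lambda_2(x-1,M)\big]\le s_M .
\]
So $\cE$ occurs either for the given weights or for their rotation by $\pi$.
\end{proof}

From now on we realize $\lambda(y)$ as the spectrum of $\sum_{i\le y}v_iv_i^*$, as in (R2). All indices $y$ below lie in $[M-L,M]\subset[0.4N,2N]$. By Proposition \ref{prop:known}(a),
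\begin{equation}\label{eq:lln}
\PP\big[\lambda_1(y)\notin[2N,6N]\big]\le C/N .
\end{equation}
The nonzero eigenvalues have joint density proportional to
\[
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{|y-N|}e^{-\lambda_i}.
\]

\begin{lemma}\label{lem:static}
For all $t>0$ we have $\PP[s_y\le t]\le Ct^3/N$. Also,
\[
\PP\Big[\sum_{i=2}^N\frac1{\lambda_1(y)-\lambda_i(y)}>\frac34\Big]\le\frac CN .
\]
\end{lemma}
\begin{proof}
On the ordered chamber, the joint density divided by $(\lambda_1-\lambda_2)^2$ is log-concave. By Pr\'ekopa's theorem on marginals \cite{Pre}, $s_y$ has density $t^2\chi(t)$ with $\chi$ log-concave.

On the scale $N^{1/3}$, the top two eigenvalues converge jointly to the top two points of the Airy point process \cite{Sos}. So there is $b=cN^{1/3}$ with $\PP[s_y\ge b]\ge1/2$. Since the density integrates to $1$, some $t_1\in(b/4,b/2]$ has $\chi(t_1)\le64b^{-3}$.

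Suppose that $\chi(t_0)=Ab^{-3}$ with $t_0\le b/4$ and $A>64$. Log-concavity gives $\chi(t)\le64b^{-3}(64/A)^{t/b}$ for $t\ge b$. For large $A$ this contradicts $\PP[s_y\ge b]\ge1/2$. Hence $\chi\le C/N$ on $(0,b/4]$, which proves the first claim. In particular, for each fixed $c>0$,
\begin{equation}\label{eq:laplace}
\E e^{-cs_y}\le C/N .
\end{equation}

For the second claim, condition on $\lambda_2,\dots,\lambda_N$, including any zero eigenvalues. The conditional density of $\lambda_1$ is $f(x)\propto x^{y-N}e^{-x}\prod_{i=2}^N(x-\lambda_i)^2$ for $x>\lambda_2$. With $\phi(x)=\sum_{i=2}^N(x-\lambda_i)^{-1}$, we have
\[
(\log f)'(x)=2\phi(x)-1+(y-N)/x .
\]
Suppose that $x=\lambda_2+t\ge2N$ and $\phi(x)>3/4$. On $[x,x+t/20]$ we then have $\phi\ge5/7$, and so $(\log f)'\ge\frac{10}7-\frac43=\frac2{21}$. Therefore $f(\lambda_2+t)\le e^{-t/210}f(\lambda_2+21t/20)$. Integrating over such $t$ gives
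\[
\PP[\phi(\lambda_1)>3/4,\ \lambda_1\ge2N]\le\E e^{-cs_y}.
\]
We conclude by \eqref{eq:laplace} and \eqref{eq:lln}.
\end{proof}

Next we examine one step of the process. For $y\in(M-L,M]$, let $g_1,\dots,g_N$ be the coordinates of $v_y$ in an ordered eigenbasis of $\sum_{i<y}v_iv_i^*$. They are independent standard complex Gaussians, independent of the past. Put
\[
\kappa_y=1-\sum_{i=3}^N\frac{|g_i|^2}{\lambda_1(y-1)-\lambda_i(y-1)},\qquad
\zeta_y=\big(2\operatorname{Re}g_1\bar g_2,\ 2\operatorname{Im}g_1\bar g_2,\ |g_1|^2-|g_2|^2\big).
\]
The vector $\zeta_y$ is independent of $\kappa_y$ and of the past. Its length is $|g_1|^2+|g_2|^2$. Its law is rotation invariant in $\R^3$, because the law of $(g_1,g_2)$ is unitarily invariant.

\begin{lemma}\label{lem:step}
If $\kappa_y>0$, then $s_y\le|(0,0,s_{y-1})+\kappa_y^{-1}\zeta_y|$. Moreover,
\[
\PP[\kappa_y<1/8]\le C/N,\qquad\PP[\lambda_1(y)-\lambda_1(y-1)>s_y/4]\le C/N .
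\]
\end{lemma}
\begin{proof}
Write $\lambda_i=\lambda_i(y-1)$, and put
\[
F(x)=\sum_{i\le2}\frac{|g_i|^2}{x-\lambda_i},\qquad G(x)=1-\sum_{i\ge3}\frac{|g_i|^2}{x-\lambda_i}.
\]
The new eigenvalues $\lambda_1(y)>\lambda_1$ and $\lambda_2(y)\in(\lambda_2,\lambda_1)$ solve $F=G$. Consider the $2\times2$ matrix $\operatorname{diag}(\lambda_1,\lambda_2)+\kappa_y^{-1}(g_i\bar g_j)_{i,j\le2}$. Its eigenvalues $\mu_1>\lambda_1$ and $\mu_2\in(\lambda_2,\lambda_1)$ solve $F=\kappa_y=G(\lambda_1)$.

The function $F$ decreases on each of these two intervals, and $G$ increases on $(\lambda_2,\infty)$. Hence $\lambda_1(y)\le\mu_1$ and $\lambda_2(y)\ge\mu_2$. This proves the first claim, since $\mu_1-\mu_2=|(0,0,s_{y-1})+\kappa_y^{-1}\zeta_y|$.

The coefficients $a_i=(\lambda_1-\lambda_i)^{-1}$, $i\ge3$, are at most $1/s_{y-1}$. Suppose that their sum is at most $3/4$, and take $\theta=s_{y-1}/10$. Conditionally on the past, $\E e^{\theta(1-\kappa_y)}=\prod_i(1-\theta a_i)^{-1}\le e^{5\theta/6}$. So $\kappa_y<1/8$ has conditional probability at most $e^{-\theta/24}$. Lemma \ref{lem:static} and \eqref{eq:laplace} give the second claim.

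Let $e$ be the top unit eigenvector of $\sum_{i\le y}v_iv_i^*$. Using it as a test vector for the previous matrix gives
\[
\lambda_1(y)-\lambda_1(y-1)\le|\langle e,v_y\rangle|^2=\lambda_1(y)|\omega_y|^2,
\]
where $\omega\in\mathbb C^y$ is the top right singular vector of the matrix with columns $v_1,\dots,v_y$. Up to a phase, $\omega$ is uniform on the unit sphere and independent of $\lambda(y)$. Thus $\PP[|\omega_y|^2>t]\le e^{-(y-1)t}$. On $\{\lambda_1(y)\le6N\}$, the last event in the lemma therefore has probability at most $e^{-cs_y}$ given $\lambda(y)$. We conclude by \eqref{eq:lln} and \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disjoint}]
Let $\cA$ be the event that $\kappa_y\ge1/8$ and $\lambda_1(y)-\lambda_1(y-1)\le s_y/4$ for all $y\in(M-L,M]$. By Lemma \ref{lem:step}, $\PP[\cA^c]\le CL/N$.

Put $\theta=1/(16\sqrt L)$ and $\Phi(t)=\sinh(\theta t)/(\theta t)$. The function $\Phi$ is increasing, and $\Phi(|x|)$ is the average of $e^{\theta\langle e,x\rangle}$ over unit vectors $e\in\R^3$. Hence $\E\Phi(|x+\zeta|)=\Phi(|x|)\,\E\Phi(|\zeta|)$ for every rotation invariant random vector $\zeta$. Also $\E\Phi(8|\zeta_y|)=(1-64\theta^2)^{-1}$. By Lemma \ref{lem:step}, the process
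\[
\Big(1-\frac1{4L}\Big)^{y-M}\,\Phi(s_y)\,\mathbf 1\{\kappa_{y'}\ge1/8\text{ for all }y'\in(M-L,y]\},\qquad M-L\le y\le M,
\]
is a supermartingale.

For $a>0$, let $\tau_a$ be the first $y\in(M-L,M]$ with $s_y\le a\sqrt L$, and $\tau_a=\infty$ if there is none. We have $\Phi(t)/\Phi(5t/4)\le\frac54e^{-\theta t/4}$, so optional stopping gives
\begin{equation}\label{eq:stop}
\PP\big[\tau_a\le M,\ s_M\ge\tfrac54a\sqrt L,\ \cA\big]\le3e^{-a/64}\,\PP[\tau_a\le M].
\end{equation}
For $a\ge200$ the factor $3e^{-a/64}$ is below $1/2$. Lemma \ref{lem:static} then yields
\begin{equation}\label{eq:hit}
\PP[\tau_a\le M]\le2\,\PP\big[s_M<\tfrac54a\sqrt L\big]+2\,\PP[\cA^c]\le Ca^3L^{3/2}/N .
\end{equation}

Let $s_{\min}$ be the minimum of $s_y$ over $(M-L,M]$, and let $a_i=200\,(6/5)^i$. On $\cE\cap\cA$ we have $s_M\ge\frac32s_{\min}$. Either $s_{\min}\le a_0\sqrt L$, or $a_{i-1}\sqrt L<s_{\min}\le a_i\sqrt L$ for some $i\ge1$. In the second case the event in \eqref{eq:stop} occurs with $a=a_i$. By \eqref{eq:stop} and \eqref{eq:hit},
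\[
\PP[\cE]\le\frac{CL^{3/2}}N\Big(1+\sum_{i\ge1}a_i^3e^{-a_i/64}\Big)\le\frac{CL^{3/2}}N .
\]
Lemma \ref{lem:gap} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBB} M.~Bal\'azs, R.~Basu, and S.~Bhattacharjee, \emph{Geodesic trees in last passage percolation and some related problems}, arXiv:2308.07312.

\bibitem{BBS} M.~Bal\'azs, O.~Busani, and T.~Sepp\"al\"ainen, \emph{Local stationarity in exponential last-passage percolation}, Probab. Theory Related Fields \textbf{180} (2021).

\bibitem{BGZ} R.~Basu, S.~Ganguly, and L.~Zhang, \emph{Temporal correlation in last passage percolation with flat initial condition via Brownian comparison}, Comm. Math. Phys. \textbf{383} (2021).

\bibitem{BHS} R.~Basu, C.~Hoffman, and A.~Sly, \emph{Nonexistence of bigeodesics in planar exponential last passage percolation}, Comm. Math. Phys. \textbf{389} (2022).

\bibitem{BSS} R.~Basu, S.~Sarkar, and A.~Sly, \emph{Coalescence of geodesics in exactly solvable models of last passage percolation}, J. Math. Phys. \textbf{60} (2019).

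\bibitem{BSidS} R.~Basu, V.~Sidoravicius, and A.~Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, arXiv:1408.3464.

\bibitem{BF} O.~Busani and P.~L. Ferrari, \emph{Universality of the geodesic tree in last passage percolation}, Ann. Probab. \textbf{50} (2022).

\bibitem{CH} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014).

\bibitem{DS} D.~Dauvergne and F.~Syed, \emph{Down-the-middle isometries for the Airy and KPZ sheets}, arXiv:2609.26902.

\bibitem{DW} A.~B. Dieker and J.~Warren, \emph{On the largest-eigenvalue process for generalized Wishart random matrices}, ALEA \textbf{6} (2009).

\bibitem{FP} P.~A. Ferrari and L.~P.~R. Pimentel, \emph{Competition interfaces and second class particles}, Ann. Probab. \textbf{33} (2005).

\bibitem{GQX} Y.~Gu, J.~Quastel, and T.~Xian, \emph{Height function covariance and point-to-line coalescence in the directed landscape}, arXiv:2611.33444.

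\bibitem{Ham} A.~Hammond, \emph{Exponents governing the rarity of disjoint polymers in Brownian last passage percolation}, Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem{Joh} K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000).

\bibitem{LR} M.~Ledoux and B.~Rider, \emph{Small deviations for beta ensembles}, Electron. J. Probab. \textbf{15} (2010).

\bibitem{New} C.~M. Newman, \emph{A surface view of first-passage percolation}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem{Pim} L.~P.~R. Pimentel, \emph{Duality between coalescence times and exit points in last-passage percolation models}, Ann. Probab. \textbf{44} (2016).

\bibitem{Pre} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973).

\bibitem{SS} T.~Sepp\"al\"ainen and X.~Shen, \emph{Coalescence estimates for the corner growth model with exponential weights}, Electron. J. Probab. \textbf{25} (2020).

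\bibitem{Sos} A.~Soshnikov, \emph{A note on universality of the distribution of the largest eigenvalues in certain sample covariance matrices}, J. Stat. Phys. \textbf{108} (2002).

\bibitem{Wut} M.~V. W\"uthrich, \emph{Asymptotic behaviour of semi-infinite geodesics for maximal increasing subsequences in the plane}, In and Out of Equilibrium, Birkh\"auser, 2002.

\bibitem{Zha} L.~Zhang, \emph{Optimal exponent for coalescence of finite geodesics in exponential last passage percolation}, Electron. Commun. Probab. \textbf{25} (2020).

\bibitem{RZ} R.~Zhang, \emph{Coalescence and the two-point covariance in the directed landscape}, arXiv:2611.30085.

\end{thebibliography}

\end{document}
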